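\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the sharp constants and the minimizers\\ in ``magnetic'' 1D embedding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The subject of this paper is the best constant in the magnetic embedding on the circle,
\begin{equation}\label{main}
\mu_{p,q}(\alpha):=\inf_u\frac{\|u'+i\alpha u\|_p}{\|u\|_q},\qquad 1\le p,q\le\infty .
\end{equation}
Here $u\not\equiv0$ is complex-valued, absolutely continuous and $2\pi$-periodic, and all norms are taken with respect to the measure $dx/2\pi$ on a period.

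A gauge transformation replaces a variable potential by its mean $\alpha$, and the substitutions $u\mapsto e^{ikx}u$, $u\mapsto\bar u$ bring $\alpha$ into $[0,\frac12]$. Since $\mu_{p,q}(0)=0$, we always assume $0<\alpha\le\frac12$. By the {\it symmetries} of the problem we mean shifts of $x$, multiplication by constants and, for $\alpha=\frac12$, also the map $u\mapsto e^{-ix}\bar u$.

Constant functions give $\mu_{p,q}(\alpha)\le\alpha$. For $p=2$, Nazarov and Scheglova \cite{NS} proved that equality holds if and only if $(q+2)\alpha^2\le1$. Dolbeault, Esteban, Laptev and Loss \cite{DELL} extended this to the problem with a mass term,
\begin{equation}\label{mass}
\min_u\frac{\|u'+i\alpha u\|_2^2+m\|u\|_2^2}{\|u\|_q^2},\qquad 2<q<\infty,\quad m>-\alpha^2 .
\end{equation}
They showed that this minimum is attained, and that it equals $\alpha^2+m$ exactly when $(q+2)\alpha^2+(q-2)m\le1$; in that case only constants are minimizers. See also the survey \cite{NS2}. For $p\ne2$, the constant $\mu_{p,p}(\alpha)$ arose in the work of Cazacu, Krej\v{c}i\v{r}\'{\i}k, Lam and Laptev \cite{CKLL} on Hardy inequalities. The best bounds known to us are $\frac{\sin\pi\alpha}{\pi}\le\mu_{p,p}(\alpha)\le\alpha$, due to Suragan \cite{Su}.\medskip

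We solve the problem (\ref{main}) for all $p$, $q$ and $\alpha$. In particular, with $p'=\frac p{p-1}$,
\begin{equation}\label{crit}
\mu_{p,q}(\alpha)=\alpha\quad\Longleftrightarrow\quad (q+p')\,\alpha^2\le1 .
\end{equation}
Beyond this threshold we find the sharp constant in quadratures. For $p>1$, $q<\infty$ we show that the minimizer is unique up to the symmetries, unless $p=q=2$ and $\alpha=\frac12$ (Theorems \ref{T1} and \ref{T2}). We also complete the solution of (\ref{mass}): in the whole region of symmetry breaking, its minimizer is unique up to the symmetries and is given by quadratures (Theorem \ref{T3}).

\begin{rem}
If $p=1$ or $q=\infty$, then $\mu_{p,q}(\alpha)=\frac{\sin\pi\alpha}\pi<\alpha$, in agreement with (\ref{crit}). Indeed, as in \cite{Su}, the function $v=e^{i\alpha x}u$ satisfies
$$2\sin(\pi\alpha)|v(x)|=|v(x+2\pi)-v(x)|\le2\pi\|v'\|_1 .$$
To see that the resulting bound is sharp, let $v$ run along the chord from $1$ to $e^{2\pi i\alpha}$. For $q=\infty$ it does so at constant speed; for $p=1$ it does so in a short time and then rests.
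\end{rem}

From now on $1<p\le\infty$ and $1\le q<\infty$. We put
$$
s=p',\qquad a=\frac1q,\qquad b=\frac1s,\qquad c=a+b .
$$
Note that $q\ge p$ is equivalent to $c\le1$.

As in \cite{NS}, a phase plane analysis reduces the problem to the behavior of one singular integral, called $M$ below. This integral has appeared in other settings. For $p=2$ it is the apsidal angle of a power-law force \cite{Ca,Ro}. For $q=p$, the reduction by first integrals was carried out by Liu and Zhang \cite{LZ} in the periodic eigenvalue problem. The case $q=p'$ was studied by Ostrover and Ramos \cite{OR}. For general exponents $M$ is the period function of the planar $L_p$ dual Minkowski problem, studied by Li and Wan \cite{LW}. According to \cite[Sec.~2.6]{Ir}, Tao expressed its Laplace transform as a ratio of Gamma functions and completed the count of its crossings of the levels $2\pi/k$. We know Tao's work only through that account. Formula (\ref{lap}) below should be credited to it, and our Lemma \ref{L1} may overlap with it considerably. We need every level in $(0,\pi]$, and we give a complete proof.

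For the problem (\ref{mass}) the main point is a non-degeneracy property, Lemma \ref{L2}. For $q=4$ it is due to Gallay and H\u{a}r\u{a}gu\c{s} \cite{GH}, and for $m=0$ it corresponds to the monotonicity lemma of \cite{NS}.

\section{The sharp constant and the minimizers of (\ref{main})}

Call a function $v$ {\it twisted} if $v(x+2\pi)=e^{2\pi i\alpha}v(x)$. Putting $v=e^{i\alpha x}u$, we have to minimize $\|v'\|_p/\|v\|_q$ over twisted functions. Since $p>1$, a minimizer $v$ exists by compactness. We normalize it by $\|v\|_q=1$ and write $\mu=\mu_{p,q}(\alpha)>0$.

Every locally integrable twisted function has a unique twisted primitive. Let $w$ be that of $-\mu|v|^{q-2}v$ (this expression is zero where $v=0$). With $\langle f,h\rangle=\frac1{2\pi}\Re\int_0^{2\pi}\bar fh\,dx$, we have for every twisted $h$ of class $W^1_p$
$$
\langle w,h'\rangle=\mu\langle|v|^{q-2}v,h\rangle\le\mu\|h\|_q\le\|h'\|_p ,
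$$
with equality for $h=v$. Hence $\|w\|_s=1$, and equality in the H\"older inequality gives $v'=\mu|w|^{s-2}w$ a.e. on $\{w\ne0\}$. Almost everywhere on $\{w=0\}$ we have $w'=0$, and so $v=0$. Therefore the absolutely continuous function $a|v|^q+b|w|^s$ has zero derivative a.e., and it equals its mean $c$. In particular, $\{w=0\}$ is a null set, and
\begin{equation}\label{sys}
v'=\mu|w|^{s-2}w,\qquad w'=-\mu|v|^{q-2}v,\qquad a|v|^q+b|w|^s=c .
\end{equation}

Write $\bar vw=X+iL$ and $t=\frac ac|v|^q\in[0,1]$. Then (\ref{sys}) gives
\begin{equation}\label{XL}
L=const,\qquad X'=\mu(|w|^s-|v|^q)=\frac{\mu c}{ab}\,(a-ct),\qquad X^2+L^2=Z(t)^2,
\end{equation}
where
$$
Z(t)=\Big(\frac{ct}a\Big)^a\Big(\frac{c(1-t)}b\Big)^b .
$$
The function $Z$ increases from $0$ to $Z(\frac ac)=1$ and then decreases to $0$. Thus $\ell:=|L|\in[0,1]$. We set $d\xi=\frac{ab}c\frac{dt}{t(1-t)}$ and
$$
I(\ell)=\frac1\pi\int\limits_{Z>\ell}\sqrt{Z^2-\ell^2}\,d\xi,\qquad
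M(\ell)=2\int\limits_{Z>\ell}\frac{\ell\,d\xi}{\sqrt{Z^2-\ell^2}} .
$$
The function $I$ is continuous on $[0,1]$, and $I(1)=0$. On $(0,1)$ the function $M$ is continuous, and $I'=-M/2\pi$.

\begin{theorem}\label{T1}
The sharp constant in (\ref{main}) is
\begin{equation}\label{formula}
\mu_{p,q}(\alpha)=\min_{0\le\ell\le1}\big(\alpha\ell+I(\ell)\big).
\end{equation}
For any minimizer of (\ref{main}), the number $\ell=|L|$ is a minimum point in (\ref{formula}), and it determines the minimizer up to the symmetries.
\end{theorem}

\noindent{\bf Proof.} Where $vw\ne0$, the relations (\ref{sys}) and (\ref{XL}) imply
\begin{equation}\label{xi}
\xi'=\frac{\mu X}{Z^2},\qquad
(\arg v)'=\frac{\mu L|w|^s}{Z^2}=\frac{\mu L}{Z^2}+\frac ac\,\frac{LX'}{X^2+L^2}.
\end{equation}

Let $0<\ell<1$. Then $(t,X)$ runs along the oval $X^2=Z^2-\ell^2$, which contains no rest points. By (\ref{xi}), one turn takes the time $(\ell M+2\pi I)/\mu$ and changes $\arg v$ by $M\operatorname{sign}L$. If $j$ turns are made on $[0,2\pi]$, then
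$$
2\pi\mu=j\big(\ell M(\ell)+2\pi I(\ell)\big),\qquad jM(\ell)\operatorname{sign}L\in2\pi(\alpha+\mathbb Z).
$$
So $jM\ge2\pi\alpha$ and $\mu\ge\alpha\ell+I(\ell)$. Equality requires $j=1$, $M=2\pi\alpha$ and, if $\alpha<\frac12$, also $L>0$.

Let $\ell=1$. Then $w=\pm iv$ and $v=Ce^{\pm i\mu x}$. Hence $\mu\ge\alpha$, and for $\alpha<\frac12$ equality again requires $L>0$.

Let $\ell=0$. Then $v$ and $w$ are parallel and do not vanish simultaneously, and each has a locally constant argument off its zeros. So both are real after a rotation, which forces $\alpha=\frac12$. The point $(v,w)$ goes around the curve $a|v|^q+b|w|^s=c$ without stopping, and by (\ref{xi}) it spends the time $\pi I(0)/\mu$ in each quadrant. It makes at least half a turn on $[0,2\pi]$, so $\mu\ge I(0)$.

Conversely, let the minimum $\mu_*$ in (\ref{formula}) be attained at $\ell_*$. Consider a solution of (\ref{sys}) with $\mu_*$ in place of $\mu$ and with $L=\ell_*$. If $\ell_*=1$, it is twisted. If $0<\ell_*<1$, then $M(\ell_*)=2\pi\alpha$, one turn takes the time $2\pi$, and the solution is twisted as well. If $\ell_*=0$, the distance between consecutive zeros of $v$ is $2\pi$, and we extend one arch to a twisted function. In all cases $X'$ has zero mean over the period. Together with (\ref{sys}) this gives $\|v\|_q=\|w\|_s=1$ and $\|v'\|_p=\mu_*$.

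Hence $\mu=\mu_*$, and the inequalities above are equalities. Finally, for given $\mu$ and $L$, the relations (\ref{XL}) and (\ref{xi}) determine $v$ up to a shift and a rotation. For $\alpha=\frac12$ the symmetry $v\mapsto\bar v$ reverses the sign of $L$. \hfill$\blacksquare$

\begin{theorem}\label{T2}
Except for the case $p=q=2$, $\alpha=\frac12$, the minimizer of (\ref{main}) is unique up to the symmetries. Moreover:

1. If $(q+p')\alpha^2\le1$, then $\mu_{p,q}(\alpha)=\alpha$, and constants are minimizers.

2. If $(q+p')\alpha^2>1$, and $\alpha<\frac12$ or $q<p$, then the equation $M(\ell)=2\pi\alpha$ has exactly one root $\ell_*\in(0,1)$, and
$$\mu_{p,q}(\alpha)=\alpha\ell_*+I(\ell_*)<\alpha .$$
The modulus of the minimizer is positive and has one maximum and one minimum on a period.

3. If $(q+p')\alpha^2>1$, $\alpha=\frac12$ and $q\ge p$, then
$$
\mu_{p,q}(\tfrac12)=I(0)=\frac{c^c}{\pi a^ab^b}\,\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+c)}<\frac12 .
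$$
The minimizer is $e^{-ix/2}$ times a real function with one zero on a period.
\end{theorem}

The value in the third case is Schmidt's constant \cite{Sch} for the Dirichlet problem.\medskip

\noindent{\bf Proof.} We rely on the following statement, whose proof is postponed to Section 3.

\begin{lemma}\label{L1}
We have $M(0+)=\pi$ and $M(1-)=\frac{2\pi}{\sqrt{q+s}}$. Let $q+s\ge4$ and $(q,s)\ne(2,2)$. Then for $0<\ell<1$
\begin{equation}\label{impl}
M(\ell)\le\pi\quad\Longrightarrow\quad M'(\ell)<0 .
\end{equation}
Moreover, $M<\pi$ on $(0,1)$ if $c\le1$, whereas $\sup M>\pi$ if $c>1$.
\end{lemma}

Suppose first that $q+s\ge4$ and $(q,s)\ne(2,2)$. By (\ref{impl}), $M$ strictly decreases to the right of any point where $M\le\pi$. Since $M(1-)\le\pi$, it follows that $M>M(1-)$ on $(0,1)$. The derivative of $\alpha\ell+I(\ell)$ is $\alpha-M(\ell)/2\pi$. By the lemma, it is negative in the first case, changes sign once from minus to plus in the second case, and is positive in the third case. So the minimum point in (\ref{formula}) is unique and equals $1$, $\ell_*$ or $0$, respectively. It remains to apply Theorem \ref{T1}.

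All other exponents belong to the first case. For $q=s=2$ the claim follows from the Parseval identity. If $q+s<4$, choose $\tilde q\ge q$ and $\tilde s\ge s$ with $\tilde q+\tilde s=4$ and $\tilde q\ne2$. Then $\tilde p=\tilde s'\le p$, and
$$
\|u'+i\alpha u\|_p\ge\|u'+i\alpha u\|_{\tilde p}\ge\alpha\|u\|_{\tilde q}\ge\alpha\|u\|_q .
$$
The cases of equality in the middle inequality have already been found. \hfill$\blacksquare$

\begin{rem}
Let $1<p<2$ and $A(x)=\alpha(x_2,-x_1)/|x|^2$. Let $H$ be the best constant in the Hardy inequality
$$
\int_{\mathbb R^2}|\nabla u+iAu|^p\,dx\ge H\int_{\mathbb R^2}\frac{|u|^p}{|x|^p}\,dx,\qquad u\in C_0^\infty(\mathbb R^2).
$$
It is known that $(\frac{2-p}p)^2+\mu_{p,p}(\alpha)^2\le H^{2/p}\le(\frac{2-p}p)^2+\alpha^2$, see \cite{CKLL} and \cite[Secs.~1 and 3]{Su}. Hence Theorem \ref{T2} gives
$$
H=\Big(\Big(\frac{2-p}p\Big)^2+\alpha^2\Big)^{p/2}\qquad\text{for}\quad \alpha\le\frac{\sqrt{p-1}}p .
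$$
In this range, this answers the question about the sharp constant left open in \cite{Su}.
\end{rem}

\section{Proof of Lemma \ref{L1}}

The substitution $t\mapsto1-t$ interchanges $q$ and $s$, so we assume $q\le s$. Put
$$\theta(y)=\frac1\pi M(e^{-y}),\quad y>0;\qquad \theta_0=\frac2{\sqrt{q+s}}=2\sqrt{\frac{ab}c}.$$
Then (\ref{impl}) says that $\theta'(y)>0$ whenever $\theta(y)\le1$.\medskip

{\bf 1. The Laplace transform.} For $z>0$, integration first in $\ell$ and then in $t$ yields two Beta integrals:
\begin{equation}\label{lap}
z\int_0^\infty e^{-zy}\theta(y)\,dy=R(z):=B(z)C(z),
\end{equation}
$$
B(z)=\Big(\frac{c^c}{a^ab^b}\Big)^z\,\frac{\Gamma(1+az)\Gamma(1+bz)}{\Gamma(1+cz)},\qquad
C(z)=\frac{\Gamma(\frac{1+z}2)}{\sqrt\pi\,\Gamma(1+\frac z2)}=\frac{\Gamma(1+z)}{2^z\,\Gamma(1+\frac z2)^2}.
$$
As is usual for such ratios (cf. \cite{KP}), we apply Binet's formula
$$
\ln\Gamma(1+az)=az\ln\frac{az}e+\frac12\ln(2\pi az)+\int_0^\infty\Big(\phi\Big(\frac ay\Big)-\frac ay+\frac12\Big)e^{-zy}\,\frac{dy}y,
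\qquad \phi(x)=\frac1{e^{1/x}-1},
$$
to each factor. This gives
$$
R(z)=\theta_0\exp\int_0^\infty e^{-zy}\nu(y)\,dy,\qquad
y\nu(y)=\phi\Big(\frac ay\Big)+\phi\Big(\frac by\Big)-\phi\Big(\frac cy\Big)+\frac1{e^y+1}.
$$
The function $\nu$ is continuous on $[0,\infty)$ and is $O(e^{-y}+e^{-y/c})$ at infinity. Expanding the exponential, we get
\begin{equation}\label{g}
R(z)=\theta_0+\int_0^\infty e^{-zy}g(y)\,dy,\qquad g=\theta_0\sum_{j\ge1}\frac{\nu^{*j}}{j!},\qquad \Re z>-\min\Big\{1,\frac1c\Big\},
\end{equation}
where $\nu^{*j}$ are the convolution powers on $[0,\infty)$. The function $g$ is continuous and integrable. In the same way, $1/R$ is the Laplace transform of a finite signed measure on $[0,\infty)$.

By (\ref{lap}) and (\ref{g}), $\theta(y)=\theta_0+\int_0^yg$. Hence $\theta(0+)=\theta_0$ and $\theta(\infty)=R(0)=1$, which are the two limits in the lemma. We also see that
\begin{equation}\label{pos}
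\nu>0\ \text{ on }(0,y]\quad\Longrightarrow\quad\theta'(y)=g(y)>0 .
\end{equation}

{\bf 2. The case $c\le1$.} The function $\phi$ is strictly convex, because $\phi'(x)=\big(2x\sinh\frac1{2x}\big)^{-2}$ increases. Therefore
$$
y\nu(y)\ge2\phi\Big(\frac c{2y}\Big)-\phi\Big(\frac cy\Big)+\frac1{e^y+1}=\frac1{e^y+1}-\frac1{e^{y/c}+1}\ge0 .
$$
One of these inequalities is strict unless $a=b=\frac12$. By (\ref{pos}), $\theta'>0$ and $\theta<1$ everywhere, as required.\medskip

{\bf 3. The case $c>1$: a formula for $\theta'$.} Now $q<2<s$. We have $R(z)\to0$ as $z\downarrow-1/c$, so (\ref{g}) shows that $g$ takes negative values. Thus $\sup M>\pi$ will follow from (\ref{impl}), and only (\ref{impl}) remains to be proved.

Write $\widehat f(z)=\int_{\mathbb R}e^{-zx}f(x)\,dx$. For $r\ge1$, define $\psi_r$ by
\begin{equation}\label{psi}
\widehat\psi_r(z)=\pi zC(z)\Big(\cot\frac{\pi z}r-\cot\frac{\pi z}2\Big)
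=\frac2{\sqrt\pi}\,\Gamma\Big(\frac{1+z}2\Big)\Gamma\Big(1-\frac z2\Big)\,\frac{\sin\big((\frac12-\frac1r)\pi z\big)}{\sin\frac{\pi z}r}.
\end{equation}
This expression is analytic in the strip $|\Re z|<1$ and decays exponentially as $|\Im z|\to\infty$. So $\psi_r$ is a real Schwartz function. Put $\psi=\psi_q+\psi_s$. The reflection formula for $\Gamma$ gives
$$
B(z)B(-z)=\frac{ab}c\,\pi z(\cot\pi az+\cot\pi bz),\qquad C(z)C(-z)=\frac2{\pi z}\tan\frac{\pi z}2 ,
$$
whence
\begin{equation}\label{WH}
\frac{ab}c\,\frac{\widehat\psi(z)}{B(-z)}=R(z)-\frac{\theta_0^2}{R(-z)},\qquad z\in i\mathbb R .
\end{equation}

Next we use the moment form of Kanter's representation of the stable laws \cite{Ka}: for $0<\gamma<1$ and $\Re z\ge0$,
$$
\frac{\Gamma(1+z)}{\Gamma(1+\gamma z)\Gamma(1+(1-\gamma)z)}
=\int_0^1\Big(\frac{\sin\pi\sigma}{\sin^\gamma(\gamma\pi\sigma)\,\sin^{1-\gamma}((1-\gamma)\pi\sigma)}\Big)^zd\sigma .
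$$
With $\gamma=a/c$, and with $cz$ in place of $z$, it reads $1/B(z)=\int_0^1e^{-z\omega(\sigma)}d\sigma$, where
$$
\omega(\sigma)=c\,\chi(\sigma)-a\,\chi\Big(\frac{a\sigma}c\Big)-b\,\chi\Big(\frac{b\sigma}c\Big),\qquad
\chi(\sigma)=\ln\frac{\pi\sigma}{\sin\pi\sigma}=\sum_{j\ge1}\frac{\zeta(2j)}j\,\sigma^{2j}.
$$
Thus $\omega$ is a power series in $\sigma^2$ with positive coefficients. It maps $(0,1)$ onto $(0,\infty)$, and $\sigma\omega'(\sigma)$ is positive and strictly increasing.

The last term in (\ref{WH}) is the transform of a measure on $(-\infty,0]$. Therefore, Fourier inversion on the half-line $y>0$ gives
\begin{equation}\label{rep1}
\theta'(y)=\frac{ab}c\int_0^1\psi(y+\omega(\sigma))\,d\sigma .
\end{equation}
Integrating over $(y,\infty)$ and changing the order of integration, we obtain
\begin{equation}\label{rep2}
1-\theta(y)=\frac{ab}c\int_0^1\psi(y+\omega(\sigma))\,\sigma\omega'(\sigma)\,d\sigma .
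\end{equation}

Finally, for $1\le r<4$ we have $\psi_r=J*K_r$, where
\begin{equation}\label{JK}
J(x)=\frac{e^{2x}}{(1+e^{2x})^{3/2}},\qquad
K_r(x)=-\frac r\pi\,\frac{\sin\frac{\pi r}2}{\cosh rx-\cos\frac{\pi r}2},\qquad \int_{\mathbb R}K_r=r-2 .
\end{equation}
This follows from (\ref{psi}), the Beta integral for $\widehat J$, and the formula $\int_{\mathbb R}\frac{e^{-zx}\sin\gamma}{\cosh x+\cos\gamma}\,dx=\frac{2\pi\sin\gamma z}{\sin\pi z}$ with $\gamma=\pi(\frac r2-1)\in(-\pi,\pi)$.\medskip

{\bf 4. The case $c>1$, $s<4$.} Here $\psi=J*K$ with $K=K_q+K_s$ and $K_q<0<K_s$. The ratios of the even Taylor coefficients of $\cosh sx-\cos\frac{\pi s}2$ to those of $\cosh qx-\cos\frac{\pi q}2$ form the increasing sequence
$$
\frac{\sin^2(\pi s/4)}{\sin^2(\pi q/4)},\quad \frac{s^2}{q^2},\quad\frac{s^4}{q^4},\quad\dots
$$
Hence $|K_q|/K_s$ strictly increases to infinity with $|x|$. Since $\int K=q+s-4\ge0$, there is $x_1>0$ such that $K>0$ for $|x|<x_1$ and $K<0$ for $|x|>x_1$. The function $J(x)+J(-x)=2\cosh\frac x2\,(2\cosh x)^{-3/2}$ strictly decreases for $x>0$. Therefore
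$$
\psi(0)=\int_0^\infty\big(J(x)+J(-x)\big)K(x)\,dx>\big(J(x_1)+J(-x_1)\big)\int_0^\infty K\ge0 .
$$

Further,
$$
e^{-2x}\psi(x)=\int_{\mathbb R}\frac{e^\eta K(\eta)\,d\eta}{(e^{2x}+e^{2\eta})^{3/2}}
=\frac2{\sqrt\pi}\int_0^\infty e^{-\tau e^{2x}}\sqrt\tau\int_{\mathbb R}e^{-\tau e^{2\eta}}e^\eta K(\eta)\,d\eta\,d\tau .
$$
By Descartes' rule \cite[Part V, Ch.~1]{PS}, a Laplace integral has at most as many real zeros as its density has sign changes. Applying this twice, we see that $\psi$ has at most two real zeros. As $x\to-\infty$, the middle expression tends to $\int e^{-2\eta}K(\eta)\,d\eta$, which equals $-\infty$ because $q<2$. So $\psi$ has a negative zero. It also takes negative values on $(0,\infty)$, by (\ref{rep1}), since $g$ does. Hence there is $x_0>0$ such that $\psi>0$ on $[0,x_0)$ and $\psi<0$ on $(x_0,\infty)$.

Let $\theta(y)\le1$. Then $y<x_0$ by (\ref{rep2}), so $y+\omega(\sigma_0)=x_0$ for some $\sigma_0\in(0,1)$. From (\ref{rep1}) and (\ref{rep2}) we get
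$$
\sigma_0\omega'(\sigma_0)\,\theta'(y)=1-\theta(y)+\frac{ab}c\int_0^1\psi(y+\omega(\sigma))\big(\sigma_0\omega'(\sigma_0)-\sigma\omega'(\sigma)\big)\,d\sigma>0,
$$
because the two factors in the integrand have the same sign. This proves (\ref{impl}).\medskip

{\bf 5. The case $c>1$, $s\ge4$.} Here $1\le q<\frac43$. By the convexity of $\phi$, the function $\nu$ decreases in $a$ and in $b$. Comparison with $a=1$, $b=\frac14$ gives
$$
y\nu(y)\ge\frac{2\cosh y-\cosh\frac{2y}5-\cosh\frac{6y}5}{\sinh2y}.
$$
In the Taylor series of the numerator, the term with $y^2$ is positive and all other terms are negative. So the numerator changes sign only once on $(0,\infty)$. At $y=\frac52\ln3>\ln15$ it exceeds $15.5-\frac53-\frac12(27+\frac1{27})>0$. By (\ref{pos}), $\theta'>0$ on $(0,\ln15]$.

We claim that $e^x\psi(x)$ strictly decreases for $x\ge\ln15$. By (\ref{rep1}), the same is then true of $e^y\theta'(y)$. So if $\theta'(y)\le0$, then $\theta'<0$ on $(y,\infty)$, and $\theta(y)>\theta(\infty)=1$. This is (\ref{impl}).

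To prove the claim, put $\ell=e^{-x}$ and $f_r(\ell)=\pi e^x\psi_r(x)$. We must show that $f_q'+f_s'>0$ for $0<\ell\le\frac1{15}$.

We have $q\sin\frac{\pi q}2\ge1$ and $-2\cos\frac{\pi q}2\le1$. Hence, for $\tau\ge5$,
$$\pi|K_q(\ln\tau)|\ge\frac2{\tau^{4/3}+\frac65}\ge\frac53\,\tau^{-4/3}.$$
Now (\ref{JK}) gives
$$
f_q'(\ell)=3\ell\int_0^\infty\frac{\pi|K_q(\ln\tau)|\,\tau^2\,d\tau}{(1+\ell^2\tau^2)^{5/2}}
\ge\frac5{\ell^{2/3}}\int_{1/3}^\infty\frac{\eta^{2/3}\,d\eta}{(1+\eta^2)^{5/2}}
\ge30\int_{1/3}^\infty\frac{\eta\,d\eta}{(1+\eta^2)^{8/3}} .
$$
The last expression equals $9\cdot0.9^{5/3}$, so $f_q'>7$.

For $f_s$ we use the representation (with the principal branch)
\begin{equation}\label{fs}
f_s(\ell)=2\int_0^\infty\frac{s^2\tau^s}{(1+\tau^s)^2}\,\Re D^{-1/2}\,d\tau,\qquad D=e^{-2\pi ib}-\ell^2\tau^2 .
\end{equation}
To verify it, multiply by $\ell^z/\pi$ with $-1<z<0$, integrate over $\ell>0$, and compare with (\ref{psi}). The required Beta integrals are
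$$
\int_0^\infty\eta^z\Re\,(e^{-2\pi ib}-\eta^2)^{-1/2}d\eta=\frac{\Gamma(\frac{1+z}2)\Gamma(1-\frac z2)}{\sqrt\pi\,z}\,\sin\big((\tfrac12-b)\pi z\big),
$$
$$
\int_0^\infty\frac{s^2\tau^{s-z-1}}{(1+\tau^s)^2}\,d\tau=\frac{\pi z}{\sin\pi bz}\qquad(|z|<s).
$$
By (\ref{fs}),
$$
f_s'(\ell)=2\ell\int_0^\infty\frac{s^2\tau^{s+2}}{(1+\tau^s)^2}\,\Re D^{-3/2}\,d\tau,\qquad |D|\ge\sin2\pi b\ge\frac4s .
$$
If $4\le s\le12$, then $\sin2\pi b\ge\frac12$ and $\sin3\pi b\ge\frac1{\sqrt2}$, so
$$|f_s'|\le\frac{6\pi\ell}{\sin(3\pi b)\,\sin^{3/2}(2\pi b)}\le24\pi\ell<6 .$$
If $s\ge12$ and $\tau\le10$, then $\Re D\ge\frac{\sqrt3}2-\frac49$ and $|\Im D|\le\frac12$. Thus $|\arg D|<\frac\pi3$ and $\Re D^{-3/2}>0$. Therefore, for $s\ge12$,
$$
f_s'(\ell)\ge-2\ell s^2\Big(\frac s4\Big)^{3/2}\int_{10}^\infty\tau^{2-s}\,d\tau>-1 .
$$
In both cases $f_q'+f_s'>0$, and the lemma is proved. \hfill$\blacksquare$

\section{The non-constant minimizers of (\ref{mass})}

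Let $u$ be a minimizer of (\ref{mass}). After multiplication by a constant, the twisted function $v=e^{i\alpha x}u$ satisfies
$$-v''+mv=\frac q2\,|v|^{q-2}v ,$$
and the minimum equals $\frac q2\|v\|_q^{q-2}$. The quantities $E=|v'|^2-m|v|^2+|v|^q$ and $L=\Im\bar vv'$ are constant. In this section and the next one we put $t=|v|^2$. Then
$$
t'^2=4F(t),\qquad F(t)=-L^2+Et+mt^2-t^n,\qquad n=\frac q2+1>2 .
$$

Suppose that $L\ne0$ and that $F$ is positive somewhere on $(0,\infty)$. We have $F'''<0$, and $F$ is negative at $0$ and at infinity. So $F$ has exactly two positive zeros $t_1<t_2$, and they are simple. Write
\begin{equation}\label{W}
F(t)=(t-t_1)(t_2-t)W(t).
\end{equation}
Then $W+m$ is the second divided difference of $t^n$, that is,
\begin{equation}\label{HG}
W(t)=n(n-1)\iint\limits_{\sigma_1,\sigma_2>0,\ \sigma_1+\sigma_2<1}\big(\sigma_1t_1+\sigma_2t_2+(1-\sigma_1-\sigma_2)t\big)^{n-2}d\sigma_1d\sigma_2-m .
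\end{equation}
Hence $W$ strictly increases on $[0,\infty)$, and $W(0)=L^2/(t_1t_2)$. The least period of $|v|$, and the increment of $\arg v$ over that period, are
$$
T(E,L)=\int_{t_1}^{t_2}\frac{dt}{\sqrt F},\qquad \Theta(E,L)=\int_{t_1}^{t_2}\frac{L\,dt}{t\sqrt F}.
$$
Since $W(t)>W(0)$, we have
\begin{equation}\label{pi}
|\Theta|<\int_{t_1}^{t_2}\frac{\sqrt{t_1t_2}\,dt}{t\sqrt{(t-t_1)(t_2-t)}}=\pi .
\end{equation}

\begin{theorem}\label{T3}
Let $2<q<\infty$, $m>-\alpha^2$ and $(q+2)\alpha^2+(q-2)m>1$. Then the minimizer of (\ref{mass}) is unique up to shifts and constant factors. For $\alpha<\frac12$ it corresponds to the unique solution of the system
\begin{equation}\label{TT}
T(E,L)=2\pi,\qquad\Theta(E,L)=2\pi\alpha .
\end{equation}
For $\alpha=\frac12$ it corresponds to $L=t_1=0$ and to the unique $E>0$ such that $T(E,0)=2\pi$. In both cases the minimum equals
$$\frac q2\Big(\frac1{2\pi}\int_{t_1}^{t_2}\frac{t^{q/2}\,dt}{\sqrt F}\Big)^{1-\frac2q}.$$
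\end{theorem}

\noindent{\bf Proof.} Let $L\ne0$. Then $v=re^{i\varphi}$ with $r>0$ and $\varphi'=L/r^2$. The increment of $\varphi$ on $[0,2\pi]$ is $2\pi\beta$ with $\beta\in\alpha+\mathbb Z$. We have $|\beta|=\alpha$, since otherwise replacing $\varphi$ by $\frac\alpha\beta\varphi$ would decrease the quotient. By the result of \cite{DELL} quoted in the Introduction, $r$ is not constant. If its least period were $2\pi/j$ with $j>1$, the pair $r(x/j)$, $j\varphi(x/j)$ would give a smaller quotient. So $T=2\pi$ and $\Theta=2\pi\beta$. By (\ref{pi}), $\alpha<\frac12$, and (\ref{TT}) holds.

Let $L=0$. Then $\Re v$ and $\Im v$ solve the same linear equation and have zero Wronskian. So $v$ is real up to a constant factor. It follows that $\alpha=\frac12$, that $v$ changes sign, and that $E>0$. Formulae (\ref{W}) and (\ref{HG}) hold with $t_1=0$. We have $v(x+T)=-v(x)$ and $2\pi=jT$ with $j$ odd. Comparison with $v(x/j)$ gives $j=1$.

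It remains to show that these equations determine $E$ and $L$. We take $t_2$ and $k=t_1/t_2\in[0,1)$ as parameters, and define $W$ and $F$ by (\ref{HG}) and (\ref{W}). Then $W(t_2\tau)=t_2^{n-2}V_k(\tau)-m$, where $V_k$ is positive, increasing and independent of $t_2$. For $t_2^{n-2}V_k(k)>\max\{m,0\}$ we have
$$
T=\int_k^1\frac{d\tau}{\sqrt{(\tau-k)(1-\tau)\big(t_2^{n-2}V_k(\tau)-m\big)}},\qquad \frac{\partial T}{\partial t_2}<0 .
$$
Taking $k=0$ settles the case $\alpha=\frac12$.

Let $0<k<1$. As $t_2\to\infty$, we have $T\to0$. At the lower end of the range of $t_2$, the integral $T$ tends to $\infty$ if $m\ge0$, and to $\pi/\sqrt{-m}>2\pi$ if $m<0$. So the equation $T=2\pi$ defines a smooth function $t_2(k)$ on all of $(0,1)$. The pairs $(E,L)$ with $L>0$ and $T=2\pi$ correspond to the points of the open set
$$\mathcal K=\{k\in(0,1):\ W(0)>0\},$$
and $\Theta$ is a positive function on $\mathcal K$. Its monotonicity comes from the next statement, which is proved in Section 5.

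\begin{lemma}\label{L2}
Let $n>2$, $m\in\mathbb R$, $L>0$, and let $F$ be positive somewhere on $(0,\infty)$. Then $\Delta:=T_E\Theta_L-T_L\Theta_E>0$.
\end{lemma}

We have $\partial_Et_i=-t_i/F'(t_i)$ and $\partial_Lt_i=2L/F'(t_i)$. Therefore
$$
\frac{\partial(t_2,k)}{\partial(E,L)}=\frac{2L(t_1-t_2)}{t_2F'(t_1)F'(t_2)}>0,\qquad
\frac{d\Theta}{dk}=\Delta\cdot\Big(\frac{\partial(t_2,k)}{\partial(E,L)}\,\frac{\partial T}{\partial t_2}\Big)^{-1}<0\quad\text{on }\mathcal K .
$$
At a boundary point of $\mathcal K$ lying in $(0,1)$ we have $L\to0$, so $\Theta\le2\pi L/t_1\to0$. Since $\Theta$ is positive and decreasing, such a point cannot be the left end of a component of $\mathcal K$. Hence $\mathcal K$ is a single interval, and (\ref{TT}) has at most one solution. \hfill$\blacksquare$

\begin{rem}
We have not treated $p\ne2$ and $m\ne0$ together. For the quotient $(\|u'+i\alpha u\|_p^p+m\|u\|_p^p)/\|u\|_q^p$ with $q>p$, the natural common extension of (\ref{crit}) and of the condition in \cite{DELL} is $(q+p')\alpha^p+(q-p)m\le\alpha^{p-2}$. For $p<2$ it does not imply that constants are minimizers. Indeed, for any $m$ it holds if $\alpha$ is small, while for large $m$ a fixed smooth function of non-constant modulus beats the constants for all $\alpha$. For $p>2$ we do not know the answer.
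\end{rem}

\section{Proof of Lemma \ref{L2}}

Take a narrow clockwise loop around $[t_1,t_2]$, and the branch of $\sqrt F$ that is positive on the upper side of this segment. For $h$ analytic near the segment, put
$$N[h]=\frac12\oint hF^{-3/2}\,dt,\qquad N_j=N[t^j].$$
We write $T$ and $\Theta$ as loop integrals and differentiate. Eliminating $N_{n-1}$ by means of $N[F']=0$, we obtain
$$
T_E=-\tfrac12N_1,\qquad T_L=LN_0,\qquad\Theta_E=-\tfrac12LN_0,
$$
$$
\Theta_L=N\Big[\frac{F+L^2}t\Big]=\big(1-\tfrac1n\big)EN_0+\big(1-\tfrac2n\big)mN_1 .
$$
Thus $-2\Delta$ is the quadratic form in $(N_1,N_0)$ with the same coefficients as the polynomial
$$
Q(t):=F-\frac{tF'}n=\big(1-\tfrac2n\big)mt^2+\big(1-\tfrac1n\big)Et-L^2 .
$$
We have $Q(0)<0$ and $Q(t_1)<0<Q(t_2)$. So $Q(t)=(t-t_*)\lambda(t)$, where $t_1<t_*<t_2$ and $\lambda$ is an affine function, positive on $[0,t_2]$. Consequently
$$
\Delta=-\tfrac12\,N[t-t_*]\;N[\lambda],
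$$
and we shall show that $N[t-t_*]>0>N[\lambda]$.

An affine function multiplied by $((t-t_1)(t_2-t))^{-3/2}$ has zero loop integral, as one sees by expanding the loop to infinity. Therefore
\begin{equation}\label{chord}
N[h]=\int_{t_1}^{t_2}\frac{hW^{-3/2}-\operatorname{chord}(hW^{-3/2})}{((t-t_1)(t_2-t))^{3/2}}\,dt ,
\end{equation}
where the chord of a function is its affine interpolant at $t_1$ and $t_2$. Put $W_i=W(t_i)$. For $h=t-t_1$ and $h=t-t_2$, the numerator in (\ref{chord}) equals
$$(t-t_1)\big(W^{-3/2}-W_2^{-3/2}\big)\qquad\text{and}\qquad(t-t_2)\big(W^{-3/2}-W_1^{-3/2}\big),$$
respectively. Both are positive, since $W$ increases. Taking a convex combination, we get $N[t-t_*]>0$. To estimate $N[\lambda]$ we distinguish two cases.\medskip

{\bf 1. The case $2<n<3$.} Since $tF'=n(F-Q)$, we have
$$
\Big(\frac{t\,F^{-1/2}}{t-t_*}\Big)'=\frac n2\,\lambda F^{-3/2}-SF^{-1/2},\qquad S(t)=\frac{t_*+\frac n2(t-t_*)}{(t-t_*)^2}.
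$$
Hence $\frac n2N[\lambda]$ is the real part of the integral of $SF^{-1/2}$ over the upper half of the loop.

As $0<n-2<1$, formula (\ref{HG}) continues $W$ analytically to the upper half-plane, and $\Im W>0$ both there and on the upper side of the negative half-axis. The integrand $SF^{-1/2}$ is purely imaginary on $(0,t_1)$ and on $(t_2,\infty)$, and it is $O(|t|^{-1-n/2})$ at infinity. Moving the contour to the real axis, we find
$$
\frac n2\,N[\lambda]=-\int_{-\infty}^0\frac{S(t)\,\Im W^{-1/2}(t+i0)}{\sqrt{(t_1-t)(t_2-t)}}\,dt .
$$
For $t<0$ both $S$ and $\Im W^{-1/2}$ are negative. So $N[\lambda]<0$.\medskip

{\bf 2. The case $n\ge3$.} It suffices to show that
\begin{equation}\label{below}
\lambda/W\le\Lambda:=\operatorname{chord}(\lambda/W)\qquad\text{on }[t_1,t_2].
\end{equation}
Indeed, then $\lambda W^{-3/2}\le\Lambda^{3/2}\lambda^{-1/2}$, with equality at the ends. The right-hand side is strictly convex, because the positive affine functions $\Lambda$ and $\lambda$ are not proportional. So $N[\lambda]<0$ by (\ref{chord}).

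From $Q(t_i)=-t_iF'(t_i)/n$ we get $\lambda(t_i)\,|t_i-t_*|=t_i(t_2-t_1)W_i/n$. Using this and clearing denominators, we rewrite (\ref{below}) as
\begin{equation}\label{rho}
\varrho(t):=\frac{W(t)-W_1}{t-t_1}\cdot\frac{t-t_2}{W(t)-W_2}\ \ge\ \frac{t_2(t_*-t_1)}{t_1(t_2-t_*)},\qquad t_1<t<t_2 .
\end{equation}
We shall prove that $\kappa:=\varrho(0)$ lies between the two sides of (\ref{rho}).

The function $\widetilde F=(t-t_1)(t_2-t)(W-W(0))$ is a quadratic polynomial minus $t^n$, and it vanishes at $0$. So $\widetilde Q=\widetilde F-t\widetilde F'/n$ equals $t$ times an affine function. The latter takes the value $(-1)^i(t_2-t_1)(W_i-W(0))/n$ at $t_i$. Hence its root $\bar t$ lies in $(t_1,t_2)$, and
$$
\kappa=\frac{t_2(\bar t-t_1)}{t_1(t_2-\bar t\,)} .
$$
Integrating the identity $(t^{-n}F)'=-nt^{-n-1}Q$ and the same identity for $\widetilde F$, we get
$$
\int_{t_1}^{t_2}(t-t_*)\,\frac{\lambda(t)}t\,\frac{dt}{t^n}=0,\qquad\int_{t_1}^{t_2}(t-\bar t\,)\,\frac{dt}{t^n}=0 .
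$$
The factor $\lambda(t)/t$ is positive and decreasing, since $\lambda(0)>0$. Therefore $t_*\le\bar t$, and the right-hand side of (\ref{rho}) does not exceed $\kappa$.

It remains to check that $\varrho\ge\kappa$ on $(t_1,t_2)$. For $n=3$ the function $W$ is affine, and $\varrho\equiv1$. For $n>3$ it is strictly convex by (\ref{HG}), so $\kappa<1$. Put
$$
G(t)=\frac{W(t)-W_1}{t-t_1}-\kappa\,\frac{W(t)-W_2}{t-t_2} .
$$
Then $G(0)=0$, and
$$
(t-t_1)^2(t-t_2)^2G(t)=\big((1-\kappa)t+\kappa t_1-t_2\big)t^n+\text{a polynomial of degree at most }3 .
$$
The fourth derivative of the right-hand side is $t^{n-4}$ times a non-constant affine function. By Rolle's theorem, the left-hand side has at most five zeros on $[0,\infty)$, the positive ones being counted with multiplicity. The points $0,t_1,t_1,t_2,t_2$ exhaust this number, so $G\ne0$ on $(0,\infty)$. Since $\kappa<1$, $G$ is positive for large $t$, and hence for all $t>0$. Thus $\varrho>\kappa$. This proves (\ref{rho}) and the lemma. \hfill$\blacksquare$

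\end{document}
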